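\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\CQFD}{\hfill$\blacksquare$\medskip}
\newcommand{\Proof}{\noindent{\bf Proof:} }

\newtheorem{theorem}{Theorem}
\newtheorem{main}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\centerline{\large The $\lambda$-lemma for H\'enon maps}

\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study holomorphic families of complex H\'enon maps in which saddle points do not bifurcate. The question is whether the Julia sets $J$ move holomorphically. We prove that the connected components of $J$ never merge or split. For dissipative maps we show that the motion can branch only along limits of connected pieces of a stable manifold. In particular, stable families with totally disconnected Julia sets are structurally stable on $J$. No hyperbolicity of any kind is assumed.
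\end{abstract}

\section{Introduction}

By a H\'enon map we mean a finite composition $H$ of automorphisms $(z,w)\mapsto(P(z)+aw,bz)$ of $\CC^2$, with $\deg P\geq2$ and $ab\neq0$. It is dissipative if its Jacobian has modulus less than $1$. Such a map has a Julia set $J$, which contains the closure $J^*$ of the saddle periodic points.

\begin{problem}
For which H\'enon maps is $J=J^*$?
\end{problem}

Forn\ae ss \cite{F} studied this for maps which are hyperbolic on $J^*$, using the local product structure of $J^*$. That case was completed by Guerini and Peters \cite{GP} for small Jacobians and by Dujardin \cite{D20} in general.

Local product structure is also what makes hyperbolic sets stable. Let $(H_\lambda)$ be a holomorphic family of H\'enon maps of constant degree over the unit disc $\Lambda$. We call it \emph{weakly stable} if each saddle periodic point of each member continues holomorphically over $\Lambda$ as a saddle periodic point. For rational maps in one variable, the $\lambda$-lemma of Ma\~n\'e, Sad and Sullivan \cite{MSS} extends a motion of the repelling points to a conjugacy of the Julia sets. In two variables, limits of disjoint holomorphic graphs can cross. Dujardin and Lyubich \cite{DL}, who introduced weak stability, therefore obtained only a \emph{branched} motion of $J^*$, and left the following question.

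\begin{problem}
Do the Julia sets of a weakly stable family move holomorphically, so that the maps are topologically conjugate on them?
\end{problem}

The closest earlier result is due to Berger and Dujardin \cite{BD}. They proved that there is no branching on a set which has full measure for every hyperbolic invariant measure, and that uniform hyperbolicity is preserved. Their method needs stable and unstable manifolds at the points in question. We use instead a topological local product structure, which holds at every point of a disconnected Julia set (Lemma \ref{product}), and a version of it with parameters (Lemma \ref{touch}).

\begin{definition}
A stable continuum is a compact connected subset of $J$, with more than one point, which is a Hausdorff limit of compact connected subsets of the stable manifold of a saddle point. Here the stable manifold has its intrinsic topology.
\end{definition}

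\begin{main}
Let $(H_\lambda)_{\lambda\in\Lambda}$ be a weakly stable family of H\'enon maps.
\begin{enumerate}
\item For any $\lambda_0,\lambda_1$, the continuation of the saddle points induces a homeomorphism between the spaces of connected components of $J_{\lambda_0}$ and $J_{\lambda_1}$. It conjugates the induced dynamics.
\item Suppose that $J_\lambda$ is totally disconnected for a set of $\lambda$ with an accumulation point in $\Lambda$. Then $J_\lambda=J^*_\lambda$ for every $\lambda$, these sets move holomorphically, and all the maps $H_\lambda|_{J_\lambda}$ are topologically conjugate.
\item If the family is dissipative, the conclusion of 2 holds as soon as $H_\lambda$ has no stable continuum for a set of $\lambda$ with an accumulation point in $\Lambda$.
\end{enumerate}
\end{main}

Parts 1 and 2 hold for all Jacobians, including the volume preserving case. Part 3 allows $J$ to be connected. For a hyperbolic map its hypothesis says that the stable slices of $J$ are totally disconnected. Theorem \ref{pointwise} is a pointwise form of Part 3, valid in every dissipative weakly stable family.

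This is not a complete solution of Problem 2. We do not decide whether branching really occurs along stable continua.

Section 2 collects what we need about motions in stable and unstable manifolds. The new arguments are in Section 3.

\section{Notation and background results}

Let $H$ have degree $d$. We write $K^+$ and $K^-$ for the sets of points with bounded forward and backward orbit, and put
$$K=K^+\cap K^-,\qquad J^\pm=\partial K^\pm,\qquad J=J^+\cap J^-.$$
The functions $G^\pm=\lim d^{-n}\log^+\|H^{\pm n}\|$ vanish exactly on $K^\pm$ and satisfy $G^\pm\circ H^{\pm1}=d\,G^\pm$. Jointly in the parameter and the point, they are continuous and plurisubharmonic, and pluriharmonic where positive. The sets $\{G^+\leq R,\ G^-\leq R\}$ and $K^+\cap\{|w|\leq R\}$ are bounded, locally uniformly in the parameter.

If $H$ is dissipative then $K^-$ has no interior, and if $|\mathrm{Jac}\,H|=1$ then $K^+$ and $K^-$ have the same interior \cite{FM}. Hence
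\begin{equation}\label{jac}
J=J^+\cap K^-\ \mbox{ if }|\mathrm{Jac}\,H|\leq1,\qquad J=J^-\cap K^+\ \mbox{ if }|\mathrm{Jac}\,H|\geq1.
\end{equation}

Let $p$ be a saddle point. None of the above sets and functions changes when $H$ is replaced by an iterate, so we treat $p$ as fixed. There are injective holomorphic immersions $\psi^s,\psi^u:\CC\to\CC^2$ onto $W^s(p),W^u(p)$ which send $0$ to $p$ and conjugate $H$ to linear maps. They can be chosen holomorphic in $\lambda$ when $p$ persists. We call all points of $W^s(p)\cap W^u(p)$ homoclinic. Put
$$g=G^-\circ\psi^s,\qquad E=\partial\{g=0\}\subset\CC.$$
Each statement about $W^s(p)$ below has a counterpart for $W^u(p)$, obtained by passing to $H^{-1}$.

\begin{theorem}\label{known}
Let $p$ be any saddle point of a H\'enon map.
\begin{enumerate}
\item[(a)] $W^s(p)$ is a dense subset of $J^+$ \cite{BS2}.
\item[(b)] The set of homoclinic points is countable \cite{U}, and its closure is $J^*$ \cite{BLS}.
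\item[(c)] Every point of $E$ is a limit of points $t$ for which $\psi^s(t)$ is a transverse homoclinic point \cite[Lemma 5.1]{DL}.
\item[(d)] If $H$ is dissipative, then $\{G^-\circ\psi^s=0\}$ has a compact component. If $J$ is disconnected, then both $\{G^-\circ\psi^s=0\}$ and $\{G^+\circ\psi^u=0\}$ have one \cite[Sections 5 and 7]{BS6}.
\end{enumerate}
\end{theorem}

The next two results follow \cite[Sections 4 and 5]{DL}. We give proofs because we make no assumption on the Jacobian.

\begin{lemma}\label{stay}
Let $p_\lambda$ be a holomorphically varying saddle point of a family $(H_\lambda)$, which may be constant. Let $\gamma:\Lambda\to\CC^2$ be holomorphic with $\gamma(\lambda)\in K^+_\lambda$ for all $\lambda$. If $\gamma(\lambda_0)\in W^s(p_{\lambda_0})$, then $\gamma(\lambda)\in W^s(p_\lambda)$ for all $\lambda$. If $\gamma(\lambda)\in K_\lambda$ for all $\lambda$ and $\gamma(\lambda_0)=p_{\lambda_0}$, then $\gamma\equiv p$.
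\end{lemma}

\Proof The maps $\lambda\mapsto H_\lambda^n(\gamma(\lambda))$, $n\geq0$, are locally bounded, hence equicontinuous. So for $\lambda$ near $\lambda_0$ the orbit of $\gamma(\lambda)$ eventually stays close to $p_\lambda$, and therefore converges to it. Every limit of these maps thus equals $p$ near $\lambda_0$, and so on $\Lambda$. In the second case the full orbit of $\gamma(\lambda)$ stays close to $p_\lambda$ for $\lambda$ near $\lambda_0$, which forces $\gamma(\lambda)=p_\lambda$. \CQFD

Suppose that $\psi^s(t)$ is homoclinic and $g$ vanishes near $t$. The lemma, applied to the constant family $H^{-1}$, would give a disc of homoclinic points, contrary to (b). Together with (c) this shows that
\begin{equation}\label{E}
E=\overline{\{t:\psi^s(t)\mbox{ is homoclinic}\}}.
\end{equation}

Now let the family be weakly stable. Let $\JJ$ be the closure of the set of continuations of saddle points in the space of holomorphic maps $\Lambda\to\CC^2$. We call its elements graphs. The space $\JJ$ is compact and invariant, and $\{\gamma(\lambda):\gamma\in\JJ\}=J^*_\lambda$ for each $\lambda$. If distinct graphs never meet, then each evaluation map $\JJ\to J^*_\lambda$ is a homeomorphism. In that case $J^*_\lambda$ moves holomorphically and the motion conjugates the dynamics.

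Through a homoclinic point of any $H_{\lambda_0}$ there passes a graph, and by Lemma \ref{stay} it is homoclinic for all $\lambda$. Its coordinates in $W^s(p_\lambda)$ and $W^u(p_\lambda)$ are holomorphic in $\lambda$, because its iterates converge to $p$ locally uniformly. These homoclinic graphs are dense in $\JJ$. Indeed, by (b) some limit of them passes through any given saddle point, and by Lemma \ref{stay} this limit is the continuation of that point.

\begin{proposition}\label{motion}
Distinct homoclinic graphs are disjoint. For any base parameter $\lambda_0$ there is a holomorphic motion $h_\lambda:\CC\to\CC$, with $h_{\lambda_0}=\mathrm{Id}$, such that
$$\gamma_t(\lambda):=\psi^s_\lambda(h_\lambda(t))$$
is a homoclinic graph whenever $\psi^s_{\lambda_0}(t)$ is homoclinic. Moreover $h_\lambda(E_{\lambda_0})=E_\lambda$.
\end{proposition}

\Proof Suppose that two homoclinic graphs $\psi^u_\lambda(\tau_1(\lambda))$ and $\psi^u_\lambda(\tau_2(\lambda))$ meet at $\lambda'$. Take local coordinates $(x,y)$, holomorphic in $\lambda$, in which $W^s_{loc}(p_\lambda)=\{x=0\}$. After iterating, we may assume that both graphs lie in this disc for $\lambda$ near $\lambda'$. Then $\tau_1,\tau_2$ are roots of $F(\lambda,\tau)=x(\psi^u_\lambda(\tau))$. By (b), $F(\lambda',\cdot)\not\equiv0$. Choose a small bidisc $V\times U$ around $(\lambda',\tau_1(\lambda'))$ with $F\neq0$ on $\overline V\times\partial U$.

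The inclination lemma, applied at a transverse homoclinic point, gives discs $\{x=\phi_n(\lambda,y)\}$ in $W^s(p_\lambda)$ with $\phi_n$ nowhere zero and $\phi_n\to0$. They meet the unstable manifold in the zero sets of functions $F_n\to F$ on $\overline V\times\overline U$.

Pick $\lambda''\in V$ such that only one branch of $\{F=0\}$ passes through $(\lambda'',\tau_1(\lambda''))$. There are zeros of $F_n(\lambda'',\cdot)$ tending to $\tau_1(\lambda'')$. Continue them by homoclinic graphs $\psi^u_\lambda(\sigma_n(\lambda))$. Since the stable coordinate of such a graph is continuous, $\sigma_n$ is a root of $F_n$ near $\lambda''$. Since $F_n\neq0$ on $V\times\partial U$, it remains a root in $U$ on all of $V$. By the choice of $\lambda''$ we get $\sigma_n\to\tau_1$. But $\sigma_n-\tau_2$ has no zeros on $V$, so $\tau_1\equiv\tau_2$ by Hurwitz's theorem.

The stable coordinates of the homoclinic graphs therefore form a holomorphic motion. By S\l odkowski's theorem \cite{S} it extends to a holomorphic motion of $\CC$ by quasiconformal homeomorphisms. The last claim follows from (\ref{E}). \CQFD

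We will also use the following standard property of the degree.

\begin{lemma}\label{degree}
Let $O\subset\CC^k$ be bounded and open, and let $F:\overline O\to\CC^k$ be continuous, and holomorphic on $O$. If a connected open set is disjoint from $F(\partial O)$ and meets $F(O)$, then it is contained in $F(O)$.
\end{lemma}

Indeed, the fibres over that set are compact analytic sets, hence finite. The degree is constant there and counts each preimage positively.

\section{Proof of the Main Theorem}

We begin with a single map and cut its stable manifolds into bounded pieces. This is the analogue of the Branner--Hubbard puzzle \cite{BH}. Pieces of this kind were used for H\'enon maps in \cite{BS6} and \cite{D06}.

\begin{definition}
A saddle point $p$ is stably encircled if $g>0$ on some Jordan curve around $0$. Unstably encircled points are defined in the same way.
\end{definition}

\begin{lemma}\label{exist}
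A dissipative H\'enon map has a stably encircled saddle point. If $J$ is disconnected, there is a saddle point which is both stably and unstably encircled.
\end{lemma}

\Proof Let $q$ be a saddle point. By Theorem \ref{known}(d) there is a Jordan domain in $W^s(q)$ which meets $K^-$ and has $G^->0$ on its boundary. By (c) it contains a transverse homoclinic point $a$. If $J$ is disconnected, we get in the same way a Jordan domain in $W^u(q)$ and a transverse homoclinic point $b$ in it.

Take a horseshoe containing $q$ and these homoclinic points. Compact parts of the stable and unstable manifolds vary continuously on it. So any periodic orbit of the horseshoe which passes close enough to $a$ is stably encircled. If it also passes close enough to $b$, it is unstably encircled. \CQFD

Let $p$ be stably encircled, and let $\eta>0$. A \emph{domain of level $\eta$} is a component $D$ of $\{g<\eta\}$. Its image $\psi^s(D)$ is a \emph{stable disc of level $\eta$}. We write $D^*$ for the closure of $D\cap\{g>0\}$.

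\begin{lemma}\label{discs}
\begin{enumerate}
\item[(i)] $D$ is bounded, $g=\eta$ on $\partial D$, and $\psi^s(D)$ contains a homoclinic point.
\item[(ii)] $D^*$ is connected. It contains $\partial D$ and every $t\in D$ for which $\psi^s(t)$ is homoclinic.
\item[(iii)] Any neighborhood of $J$ contains all the sets $\psi^s(D^*)$ of small enough level.
\item[(iv)] Every neighborhood of a point of $J$ meets a stable disc of level $\eta$.
\end{enumerate}
\end{lemma}

\Proof Let $\Gamma$ be the encircling curve and $\alpha$ the stable multiplier. The curves $\alpha^{-n}\Gamma$ surround arbitrarily large discs, and $g\geq d^n\min_\Gamma g$ on them. So $D$ is bounded and $g=\eta$ on $\partial D$. If $g$ had no zero in $D$, it would be harmonic there and hence equal to $\eta$. Thus $D$ meets $E$, and (i) follows from (\ref{E}).

By the maximum principle, $D$ is simply connected and no component of $D\cap\{g>0\}$ is relatively compact in $D$. Since $D\cap\{g=0\}$ is compact, it follows that $D\cap\{g>0\}$ is connected. Its closure contains $\partial D$ and $D\cap E$. This proves (ii).

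The closures of $J^+\cap\{0<G^-<\eta\}$ are compact and decrease to a subset of $J$ as $\eta\to0$, which gives (iii). Finally (iv) follows from Theorem \ref{known}(a) and the continuity of $G^-$. \CQFD

The next lemma replaces the local product structure of a hyperbolic set. The discs may be folded arbitrarily often, but the constant $\delta$ does not depend on this.

\begin{lemma}\label{product}
Let $p$ be stably and unstably encircled. For each $\eta>0$ there is $\delta>0$ with the following property. If a stable disc and an unstable disc of level $\eta$ are at distance less than $\delta$, then they intersect.
\end{lemma}

\Proof The compact set $K^+\cap\{G^-=\eta\}$ has positive distance from $K^-$, and $K^-\cap\{G^+=\eta\}$ has positive distance from $K^+$. Let $\delta$ be the smaller of these distances. For discs $\psi^s(D)$ and $\psi^u(D')$ of level $\eta$, put $F(t,\tau)=\psi^s(t)-\psi^u(\tau)$. Then $\|F\|\geq\delta$ on $\partial(D\times D')$. If $F$ takes a value of norm less than $\delta$, it takes the value $0$ by Lemma \ref{degree}. \CQFD

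We can now prove Part 1 of the Main Theorem.

\medskip

\Proof If every $J_\lambda$ is connected there is nothing to prove. Otherwise Lemma \ref{exist} gives a saddle point $p$ which is stably and unstably encircled at one parameter. We first see how the discs move.

\begin{lemma}\label{harnack}
In a weakly stable family, a saddle point which is stably encircled at one parameter is so at all parameters. In that case, for each $V\subset\subset\Lambda$ there is $C\geq1$ such that
\begin{equation}\label{H}
G^-_\lambda(\gamma_t(\lambda))\leq C\,G^-_{\lambda'}(\gamma_t(\lambda'))\qquad\mbox{for all }t\in\CC,\ \lambda,\lambda'\in\overline V.
\end{equation}
\end{lemma}

\Proof On a Jordan curve around $0$ which misses $E$, the function $g$ is either positive or identically zero. The second case is excluded by the maximum principle, since $0\in E$. So $p$ is stably encircled exactly when such a curve exists, and this is preserved by $h_\lambda$.

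When $p$ is stably encircled, $g$ vanishes on a component of $\CC\setminus E$ if and only if that component is bounded. Hence $h_\lambda$ preserves $\{g=0\}$. So $G^-_\lambda(\gamma_t(\lambda))$ is either identically zero or a positive harmonic function of $\lambda$, and (\ref{H}) is Harnack's inequality. \CQFD

Thus, between two parameters of $\overline V$, the motion carries a disc of level $\eta$ into a disc of level $C\eta$. The same holds for unstable discs. Take $V$ containing $\lambda_0$ and $\lambda_1$.

Let $A$ be an open and closed subset of $J_{\lambda_1}$. Choose disjoint neighborhoods of $A$ and $J_{\lambda_1}\setminus A$ in $\CC^2$. By Lemma \ref{discs}(ii) and (iii) we can fix $\eta$ so that each set $\psi^s_{\lambda_1}(D^*)$ of level $C\eta$ lies in one of these two neighborhoods, and likewise on the unstable side.

Call a homoclinic point of $H_{\lambda_0}$ marked if its continuation at $\lambda_1$ lies in $A$. By the choice of $\eta$, the homoclinic points in a stable or unstable disc of level $\eta$ of $H_{\lambda_0}$ are either all marked or all unmarked. Each disc contains such a point, so we can call the disc itself marked or unmarked. A stable and an unstable disc which intersect are of the same kind.

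Let $\delta$ be given by Lemma \ref{product} for $H_{\lambda_0}$, and let $x\in J_{\lambda_0}$. The open ball of radius $\delta/2$ about $x$ meets both stable and unstable discs of level $\eta$, and each of the former intersects each of the latter. So all these discs are of the same kind. Let $B$ be the set of $x$ for which they are marked. By Lemma \ref{discs}(iv) the kind is locally constant in $x$, so $B$ is open and closed in $J_{\lambda_0}$. We have
\begin{equation}\label{AB}
\gamma(\lambda_0)\in B\iff\gamma(\lambda_1)\in A
\end{equation}
for homoclinic graphs, and by density for all $\gamma\in\JJ$.

Next, every nonempty open and closed subset $A'$ of any $J_\lambda$ meets $J^*_\lambda$. Indeed, by (\ref{jac}) either the stable or the unstable discs of small level lie entirely in any given neighborhood of $J_\lambda$. Such a disc which passes close to $A'$ stays close to $A'$, being connected. Its homoclinic points then belong to $A'$.

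Hence (\ref{AB}) determines $B$ uniquely. As the roles of $\lambda_0$ and $\lambda_1$ are symmetric, $A\mapsto B$ is an isomorphism between the Boolean algebras of open and closed sets. It commutes with the dynamics because $\JJ$ is invariant. The space of components of a compact metric space is the Stone space of this algebra. So we get the required conjugacy, and by (\ref{AB}) it sends the component of $\gamma(\lambda_1)$ to that of $\gamma(\lambda_0)$ for each graph $\gamma$. \CQFD

\begin{remark}
If a single $J_{\lambda_0}$ is totally disconnected, Part 1 shows that $H_{\lambda_0}|_{J_{\lambda_0}}$ is a topological factor of every $H_\lambda|_{J_\lambda}$, with connected fibres.
\end{remark}

When $J$ is connected there are no unstable discs to work with. We then intersect two moving stable discs with each other, and add one equation which keeps the solutions away from their boundaries.

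\begin{lemma}\label{touch}
Let the family be weakly stable, with a stably encircled saddle point $p$. Suppose that $\gamma^1,\gamma^2\in\JJ$ meet at $\lambda_0$, and let $V\subset\subset\Lambda$ be a disc containing $\lambda_0$. Then there is $\lambda\in\partial V$ and there are compact connected sets $C_1,C_2$ with
$$\gamma^1(\lambda)\in C_1,\qquad\gamma^2(\lambda)\in C_2,\qquad C_1\cap C_2\neq\emptyset.$$
Each $C_i$ is a Hausdorff limit of compact connected subsets of stable discs of $H_\lambda$ whose levels tend to $0$.
\end{lemma}

\Proof Base the motion $h_\lambda$ at $\lambda_0$, and let $C$ be as in (\ref{H}). Put $x=\gamma^1(\lambda_0)=\gamma^2(\lambda_0)$. Choose homoclinic graphs $\gamma_{t_i^n}\to\gamma^i$ for $i=1,2$. Fix $\eta>0$. Let $D_i^n$ be the domain of level $\eta$ for $H_{\lambda_0}$ which contains $t_i^n$, and put
$$\Delta_i^n(\lambda)=\psi^s_\lambda\bigl(h_\lambda(\overline{D_i^n})\bigr)\subset K^+_\lambda\cap\{G^-_\lambda\leq C\eta\}.$$
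We claim that
\begin{equation}\label{claim}
\liminf_{n\to\infty}\ \min_{\lambda\in\partial V}\ \mathrm{dist}\bigl(\Delta_1^n(\lambda),\Delta_2^n(\lambda)\bigr)=0.
\end{equation}

Suppose instead that these distances are at least $\delta>0$ for all large $n$. Then $D_1^n\neq D_2^n$, so these domains are disjoint. By uniform continuity we can decrease $\delta$ so that, for $\lambda\in\overline V$, the values of $G^-_\lambda$ at two points of $K^+_\lambda\cap\{G^-_\lambda\leq C\eta\}$ less than $\delta$ apart differ by less than $\eta/(2C)$.

Choose $R$ with $K_{\lambda_0}\subset\{|w|<R\}$. There is $M$ such that $G^-_\lambda\leq M$ on $K^+_\lambda\cap\{|w|\leq R\}$ for $\lambda\in\overline V$. Fix $N$ with $d^N\eta/(2C)>M$, and let $W_\lambda$ be the second coordinate of $H_\lambda^{-N}$. Then $|W_{\lambda_0}(x)|<R$, while
\begin{equation}\label{W}
|W_\lambda|>R\quad\mbox{on}\quad K^+_\lambda\cap\{G^-_\lambda\geq\eta/(2C)\},\qquad\lambda\in\overline V.
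\end{equation}
The constants $\delta,R,N$ do not depend on $n$.

On the bounded open set
$$O_n=\{(\lambda,s_1,s_2):\ \lambda\in V,\ s_1\in h_\lambda(D_1^n),\ s_2\in h_\lambda(D_2^n)\}\subset\CC^3$$
consider the holomorphic map
$$F(\lambda,s_1,s_2)=\bigl(\psi^s_\lambda(s_1)-\psi^s_\lambda(s_2),\ W_\lambda(\psi^s_\lambda(s_1))\bigr)\in\CC^2\times\CC.$$
Let $Q=\{\|v\|<\delta\}\times\{|w|<R\}$. We check that $F(\partial O_n)$ misses $Q$. Take a boundary point with $\|\psi^s_\lambda(s_1)-\psi^s_\lambda(s_2)\|<\delta$. By assumption $\lambda\notin\partial V$, so $s_i\in h_\lambda(\partial D_i^n)$ for some $i$. By (\ref{H}) we have $G^-_\lambda(\psi^s_\lambda(s_i))\geq\eta/C$. Whether $i=1$ or $i=2$, this gives $G^-_\lambda(\psi^s_\lambda(s_1))\geq\eta/(2C)$. By (\ref{W}) the value of $F$ is outside $Q$.

On the other hand $F(\lambda_0,t_1^n,t_2^n)\to(0,W_{\lambda_0}(x))\in Q$. By Lemma \ref{degree}, $F$ takes the value $(0,0)$ in $O_n$ for large $n$. Since $\psi^s_\lambda$ and $h_\lambda$ are injective, $D_1^n$ meets $D_2^n$. This contradiction proves (\ref{claim}).

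Now apply (\ref{claim}) with $\eta=1/k$. We obtain $n_k\geq k$ and $\lambda_k\in\partial V$ such that the two corresponding sets are at distance less than $1/k$ at $\lambda_k$. We may assume $\lambda_k\to\lambda$. By (\ref{H}), the maps $\gamma_t$ with $G^-_{\lambda_0}(\gamma_t(\lambda_0))\leq1$ are locally bounded on $\Lambda$, so they are equicontinuous on $\overline V$. Hence the distance between the two sets also tends to $0$ at the parameter $\lambda$. Let $C_1,C_2$ be their Hausdorff limits along a subsequence. \CQFD

We first record what this gives without further hypotheses.

\begin{theorem}\label{pointwise}
For a dissipative H\'enon map, every point of $J\setminus J^*$ lies on a stable continuum. In a dissipative weakly stable family, suppose that a graph $\gamma\in\JJ$ meets another graph at $\lambda_0$. Then every small circle about $\lambda_0$ contains a parameter $\lambda$ for which $\gamma(\lambda)$ lies on a stable continuum of $H_\lambda$.
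\end{theorem}

\Proof Take a stably encircled saddle point from Lemma \ref{exist}. Any Hausdorff limit of subsets of stable discs with levels tending to $0$ lies in $J^+\cap K^-=J$. Let $x\in J\setminus J^*$. By Lemma \ref{discs}(i) and (iv), some limit of closed stable discs with levels tending to $0$ contains both $x$ and a point of $J^*$. It is a stable continuum.

For the second statement, the two graphs are different at every point of a small circle about $\lambda_0$. So at least one of the sets $C_1,C_2$ in Lemma \ref{touch} has more than one point and is a stable continuum. If the other is a single point, it is contained in the first. In all cases $\gamma(\lambda)$ lies on a stable continuum. \CQFD

Finally we prove Parts 2 and 3 of the Main Theorem.

\medskip

\Proof In both cases there is a stably encircled saddle point, by Lemmas \ref{exist} and \ref{harnack}. There is also a set $T\subset\Lambda$ with an accumulation point in $\Lambda$ such that $H_\lambda$ has no stable continuum for $\lambda\in T$. Say that \emph{the discs shrink} at $\lambda$ if the supremum of the diameters of the stable discs of level $\eta$ of $H_\lambda$ tends to $0$ with $\eta$.

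The discs shrink at each $\lambda\in T$. Otherwise there are domains $D_n$, with levels tending to $0$, whose images have diameter bounded below. By the maximum principle $\psi^s_\lambda(D_n)$ lies in the convex hull of $\psi^s_\lambda(\partial D_n)$. So the sets $\psi^s_\lambda(D_n^*)$ also have diameter bounded below. By Lemma \ref{discs}(ii) and (iii), a Hausdorff limit of them is a stable continuum.

It follows that the discs shrink at every parameter $\lambda_0$. If not, base the motion at $\lambda_0$, and choose $t_n,t_n'$ in a common domain, of level tending to $0$, with $\|\psi^s_{\lambda_0}(t_n)-\psi^s_{\lambda_0}(t'_n)\|$ bounded below. By (\ref{H}) a subsequence of $\gamma_{t_n}-\gamma_{t'_n}$ converges to a holomorphic map $\Lambda\to\CC^2$, which is nonzero at $\lambda_0$. Again by (\ref{H}), for each $\lambda$ the points $\gamma_{t_n}(\lambda)$ and $\gamma_{t'_n}(\lambda)$ lie in a common stable disc whose level tends to $0$. So the limit vanishes on $T$. This contradicts the identity theorem.

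By Lemma \ref{discs}(i) and (iv), each point of $J_\lambda$ is now a limit of homoclinic points. Hence $J_\lambda=J^*_\lambda$ for every $\lambda$.

Suppose that two graphs meet at $\lambda_0$. Since the discs shrink, the sets $C_1,C_2$ of Lemma \ref{touch} are points. So the two graphs meet on every small circle about $\lambda_0$, and therefore coincide. Thus $J_\lambda=J^*_\lambda$ moves holomorphically, and the motion is a topological conjugacy. \CQFD

\begin{thebibliography}{MSS}

\bibitem[BD]{BD} P. Berger and R. Dujardin, On stability and hyperbolicity for polynomial automorphisms of $\CC^2$, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017).

\bibitem[BH]{BH} B. Branner and J. H. Hubbard, The iteration of cubic polynomials, Part II, Acta Math. 169 (1992).

\bibitem[BLS]{BLS} E. Bedford, M. Lyubich and J. Smillie, Polynomial diffeomorphisms of $\CC^2$. IV, Invent. Math. 112 (1993).

\bibitem[BS2]{BS2} E. Bedford and J. Smillie, Polynomial diffeomorphisms of $\CC^2$. II, J. Amer. Math. Soc. 4 (1991).

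\bibitem[BS6]{BS6} E. Bedford and J. Smillie, Polynomial diffeomorphisms of $\CC^2$. VI, Ann. of Math. 148 (1998).

\bibitem[D06]{D06} R. Dujardin, Some remarks on the connectivity of Julia sets for 2-dimensional diffeomorphisms, Contemp. Math. 396 (2006).

\bibitem[D20]{D20} R. Dujardin, Saddle hyperbolicity implies hyperbolicity for polynomial automorphisms of $\CC^2$, Math. Res. Lett. 27 (2020), arXiv:1806.10917.

\bibitem[DL]{DL} R. Dujardin and M. Lyubich, Stability and bifurcations for dissipative polynomial automorphisms of $\CC^2$, Invent. Math. 200 (2015), arXiv:1305.2898.

\bibitem[F]{F} J. E. Forn\ae ss, The Julia set of H\'enon maps, Math. Ann. 334 (2006), arXiv:math/0507028.

\bibitem[FM]{FM} S. Friedland and J. Milnor, Dynamical properties of plane polynomial automorphisms, Ergodic Theory Dynam. Systems 9 (1989).

\bibitem[GP]{GP} L. Guerini and H. Peters, Julia sets of complex H\'enon maps, Internat. J. Math. 29 (2018), arXiv:1706.00220.

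\bibitem[MSS]{MSS} R. Ma\~n\'e, P. Sad and D. Sullivan, On the dynamics of rational maps, Ann. Sci. \'Ec. Norm. Sup\'er. 16 (1983).

\bibitem[S]{S} Z. S\l odkowski, Holomorphic motions and polynomial hulls, Proc. Amer. Math. Soc. 111 (1991).

\bibitem[U]{U} S. Ushiki, Sur les liaisons-cols des syst\`emes dynamiques analytiques, C. R. Acad. Sci. Paris 291 (1980).

\end{thebibliography}

\end{document}
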